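\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\A{\mathbf{A}}
\def\P{\mathbf{P}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\Gm{\mathbf{G}_m}
\def\O{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\k{\mathbf{k}}
\def\fa{\mathfrak{a}}
\def\fp{\mathfrak{p}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Local cohomology of $F$-regular rings]{Local cohomology with nonclosed support over strongly $F$-regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct strongly $F$-regular rings in every positive characteristic, and rings of klt type in characteristic zero, that have a local cohomology module with infinitely many minimal primes. The question of Huneke and Lyubeznik on closed supports therefore has a negative answer for these singularities. The ring can be chosen to be singular only along a curve, to be a Gorenstein direct summand of a hypersurface, or to be factorial. The first two examples occur in cohomological degree three, which is the least possible for rings of klt type.
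\end{abstract}

\maketitle

\section{Introduction}

Local cohomology modules are rarely finitely generated, but over rings with sufficiently mild singularities they keep many properties of finitely generated modules. The set of associated primes of $H^i_I(R)$ is finite when $R$ is smooth over a field \cite{HunekeSharp93, Lyubeznik93}, and this property passes to direct summands \cite{Nunez12}. In positive characteristic it also holds when $R$ has finite $F$-representation type or finitely many singular points \cite{TakagiTakahashi08, HochsterNunez17, DaoQuy20}. It fails in general \cite{Singh00, Katzman02}, and Singh and Swanson showed that it fails for a strongly $F$-regular factorial hypersurface \cite{SinghSwanson04}.

A weaker property, the subject of a question usually attributed to Huneke and Lyubeznik, is that $H^i_I(R)$ has finitely many minimal primes or, equivalently, closed support; see \cite{HKM09}. Every hypersurface of positive characteristic has this property \cite{HochsterNunez17, KatzmanZhang18}, including those of Singh and Swanson. Bhatt and Ma recently answered the general question, by constructing a normal domain $R$ of dimension five for which a module $H^2_I(R)$ has nonclosed support \cite{BhattMa26}. Over a ring of klt type no such example exists in cohomological degree two, by Proposition~\ref{prop:degreetwo} below. This paper answers the question for strongly $F$-regular rings and rings of klt type, where to our knowledge it has remained open.

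Let $\k$ be a perfect field. To treat all characteristics together, we call a finitely generated $\k$-domain \emph{$F$-regular} if $\k$ has positive characteristic and the ring is strongly $F$-regular, or if $\k$ has characteristic zero and the ring is of klt type. The latter means that its spectrum is klt for some effective boundary.

\begin{thm} \label{thm:cone}
There is an $F$-regular domain $R$ of dimension nine, finitely generated over $\k$, and an ideal $I \subset R$, such that the singular locus of $R$ is contained in a smooth curve and $H^3_I(R)$ has infinitely many minimal primes.
\end{thm}

\noindent The ring is a cone over a smooth variety that is projective over an affine curve. The dimension of its singular locus cannot be lowered, since the results on smooth algebras quoted above imply that $H^i_I(R)$ has only finitely many associated primes in the regular locus.

Our second example is given by a single equation and a grading.

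\begin{thm} \label{thm:summand}
Let $R$ be the subring of weight zero in the hypersurface
\[
\frac{\k[c_0, \ldots, c_5,\, a_1, b_1, a_2, b_2, a_3, b_3,\, z_0, \ldots, z_3]}{\big( a_3 b_3 - \sum_{i=0}^5 c_i (a_1b_1)^i (a_2b_2)^{5-i} \big)},
\]
where $a_1, b_1, a_2, b_2, a_3, b_3$ have weights $1,1,1,1,6,4$, each $c_i$ has weight $0$, and each $z_j$ has weight $-1$. Let $I$ be generated by the elements $a_1z_j$, $a_2z_j$, and $a_3z_j^6$, for $0 \leq j \leq 3$. Then $R$ is Gorenstein and $F$-regular, and $H^3_I(R)$ has infinitely many minimal primes.
\end{thm}

\noindent In positive characteristic, all local cohomology modules of this hypersurface have closed support. So closedness of supports, unlike finiteness of associated primes, is not inherited by direct summands. In characteristic zero, $R$ has canonical singularities.

\begin{remark}
Theorem~\ref{thm:summand} also gives local examples. The equation is homogeneous if $a_3$ and $b_3$ have degrees $6$ and $5$ and all other variables have degree $1$. The minimal primes of the graded module $H^3_I(R)$ are homogeneous, so there are still infinitely many after localizing or completing at the homogeneous maximal ideal.
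\end{remark}

At the cost of raising the cohomological degree by one, the ring can be made factorial, as in the theorem of Singh and Swanson.

\begin{thm} \label{thm:UFD}
There is an $F$-regular unique factorization domain $R$, finitely generated over $\k$, and an ideal $I \subset R$, such that $H^4_I(R)$ has infinitely many minimal primes.
\end{thm}

All three constructions start from a graded complete intersection over a base ring $B$. The graded pieces of one of its local cohomology modules are cokernels of multiplication by powers of binary forms. Presentations of this kind, whose ranks drop on infinitely many loci, are due to Katzman \cite{Katzman02} and Singh and Swanson \cite{SinghSwanson04}. By themselves they produce only embedded primes, because other graded pieces are supported on all of $\Spec B$. We find a grading for which every piece of nonnegative weight is torsion over $B$, while the piece of weight zero is still supported on a dense set. We then take a Segre product, which moves the pieces of negative weight to a different cohomological degree, by the K\"unneth formula as in \cite{GotoWatanabe78}.

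The following example shows where the dense set comes from in Theorem~\ref{thm:summand}.

\begin{example} \label{ex:Toeplitz}
Let $B = \k[c_0, \ldots, c_5]$ and $F = \sum c_i x^i y^{5-i}$. For each $N \geq 5$, the module $H^3_I(R)$ has a direct summand over $B$ isomorphic to the part of degree $N+3$ in $B[x,y]/(x^N, y^N, F)$. This is the cokernel of an $(N-4) \times (N-1)$ Toeplitz matrix, which for $N = 6$ is
\[
\begin{pmatrix} c_4 & c_3 & c_2 & c_1 & c_0 \\ c_5 & c_4 & c_3 & c_2 & c_1 \end{pmatrix}.
\]
The matrix is surjective for general $F$, but not when $F$ divides $x^N - y^N$. As $N$ varies, these special quintics form a Zariski dense subset of $\Spec B$.
\end{example}

\section{Preliminaries} \label{sec:prelim}

For a real number $n$, we write $n^+ = \max(n,0)$ and $n^- = \max(-n,0)$. We detect nonclosed supports as follows.

\begin{lem} \label{lem:criterion}
Let $B$ be a domain, $R$ a Noetherian $B$-algebra, and $M$ an $R$-module. If $M$ is torsion as a $B$-module and its support in $\Spec B$ is dense, then $M$ has infinitely many minimal primes in $R$.
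\end{lem}

\begin{proof}
Every prime in the support of $M$ contains the image of a nonzero element of $B$. If there were only finitely many minimal primes, one nonzero $c \in B$ would lie in all of them. Then $M_c = 0$, so the support in $\Spec B$ would not be dense.
\end{proof}

An $F$-finite domain $S$ of characteristic $p$ is \emph{strongly $F$-regular} if, for each nonzero $c \in S$, there are $q = p^e > 1$ and an additive map $\psi \colon S \to S$ with $\psi(r^q s) = r \psi(s)$ and $\psi(c) = 1$. Regular domains are strongly $F$-regular, and so are direct summands of strongly $F$-regular rings. It is enough to find such a map for a single nonzero $c$ for which $S_c$ is strongly $F$-regular. See \cite[Theorems~3.1 and 3.3]{HochsterHuneke89}. The next lemma is standard, and we include a proof for completeness.

\begin{lem} \label{lem:Fregular}
Let $S$ be a smooth $\k$-domain and let $g_1, \ldots, g_r \in S$ be nonzero. Then
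\[
T = S[a_1, b_1, \ldots, a_r, b_r]/(a_1b_1 - g_1, \ldots, a_rb_r - g_r)
\]
is $F$-regular, and so is its subring of degree zero for any grading of this $\k$-algebra by a lattice.
\end{lem}

\begin{proof}
Suppose the characteristic is positive. By induction, it suffices to treat $T = S[a,b]/(ab-g)$ with $S$ any strongly $F$-regular domain. This is the subring $\bigoplus_n g^{n^-} S a^n$ of $S[a^{\pm 1}]$. Choose $\psi$ as above with $\psi(g) = 1$, and put
\[
\Phi(s a^n) = \begin{cases} \psi(s)\, a^{(n+1)/q} & \text{if $q$ divides $n+1$,} \\ 0 & \text{otherwise.} \end{cases}
\]
Then $\Phi(f^q f') = f \Phi(f')$ for all $f, f' \in S[a^{\pm 1}]$. The map $\Phi$ preserves $T$, because $\psi(g^{qm+1}S) \subset g^m S$, and it sends $b = ga^{-1}$ to $1$. Since $T_b = S[b^{\pm 1}]$ is strongly $F$-regular, so is $T$. The subring of degree zero is a direct summand.

In characteristic zero, this argument applies to the reductions of $T$ modulo large primes. Hence $T$ has rational singularities \cite{Smith97}. It is Gorenstein, so it is canonical. Finally, the quotient of an affine variety of klt type by a reductive group is of klt type \cite{BGLM24}.
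\end{proof}

We will use these rings in the following situation. Let $B$ be a Noetherian domain, let $S$ be a polynomial ring in two variables of positive weight over $B$, and let $g_1, g_2, g_3 \in S$ be nonzero and homogeneous. Choose positive integers $\alpha_i$ and $\beta_i$ whose sum is the weight of $g_i$, and set
\begin{equation} \label{eq:T}
T = S[a_1, b_1, a_2, b_2, a_3, b_3]/(a_ib_i - g_i)_{i = 1,2,3}, \qquad \fa = (a_1, a_2, a_3). \tag{*}
\end{equation}
Give $a_i$ weight $\alpha_i$ and $b_i$ weight $\beta_i$, and write $T_w$ for the part of weight $w$. There is also a grading by $\chi \in \Z^3$, coming from the decomposition
\[
T = \bigoplus_{\chi \in \Z^3} g_1^{\chi_1^-} g_2^{\chi_2^-} g_3^{\chi_3^-} S\, a^\chi \ \subset \ S[a_1^{\pm 1}, a_2^{\pm 1}, a_3^{\pm 1}].
\]
The summand indexed by $\chi$ is free over $S$, on a generator of weight
\[
|\chi| = \textstyle\sum_i (\alpha_i \chi_i^+ + \beta_i \chi_i^-).
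\]

\begin{lem} \label{lem:pieces}
For each $w \in \Z$, there is an isomorphism of $B$-modules
\[
H^3_\fa(T)_w \ \cong \bigoplus_{n_1, n_2, n_3 \geq 1} \big( S/(g_1^{n_1}, g_2^{n_2}, g_3^{n_3}) \big)_{w + \alpha_1 n_1 + \alpha_2 n_2 + \alpha_3 n_3}.
\]
\end{lem}

\begin{proof}
The module $H^3_\fa(T)$ is the quotient of $T_{a_1a_2a_3}$ by the sum of the three rings $T_{a_ja_k}$. In degree $\chi$, the first ring is $S a^\chi$, and $T_{a_ja_k}$ is $g_i^{\chi_i^-} S a^\chi$, where $\{i,j,k\} = \{1,2,3\}$. The quotient vanishes unless $\chi = -(n_1,n_2,n_3)$ with all $n_i$ positive, and then $a^\chi$ has weight $-\sum \alpha_i n_i$.
\end{proof}

\section{Binary forms and Segre products} \label{sec:Segre}

Our main technical statement compares the top degree of a quotient as in Lemma~\ref{lem:pieces} for general and for special forms. The bound in part~(1) holds in every characteristic and for every power of the form, and it dictates our choice of weights.

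\begin{prop} \label{prop:forms}
Let $K$ be a field and let $e$ be a positive integer.
\begin{enumerate}
\item Suppose $t \in K^*$ has positive value for some discrete valuation of $K$, and let $F = \prod_{j=1}^e (x - t^j y)$. Then, for all positive integers $l$, $m$, and $n$, the ring $K[x,y]/(x^l, y^m, F^n)$ vanishes in degree $d$ whenever
\[
2d > l + m + (e+1)n - 4.
\]
\item If $F$ is a form of degree $e$ dividing $x^N - y^N$, then $K[x,y]/(x^N, y^N, F)$ is nonzero in degree $N + e - 2$.
\end{enumerate}
\end{prop}

\begin{proof}
In part (2) the ideal is $(y^N, F)$. This is a complete intersection, with socle in degree $N + e - 2$.

For part (1), we may extend $K$ and its valuation so that $t$ has a square root. Fix $i$ with $0 \leq i \leq e$. The substitution $y \mapsto t^{-i-1/2}y$ preserves the ideal $(x^l, y^m)$ and takes $F$ to a nonzero scalar multiple of
\[
\prod_{j \leq i} (t^{i-j+1/2} x - y) \prod_{j > i} (x - t^{j-i-1/2} y).
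\]
This form has coefficients in the valuation ring, and its reduction is $\pm x^{e-i}y^i$. By Nakayama's lemma, it is enough to find $i$ such that every monomial of degree $d$ lies in
\[
J_i = (x^l,\ y^m,\ x^{(e-i)n} y^{in}).
\]

Put $p_i = (e-i)n + m$ and $q_i = l + in$. If $x^\lambda y^\mu \notin J_i$, then either $\lambda < (e-i)n$ and $\mu < m$, or $\lambda < l$ and $\mu < in$. In the first case $i < e$ and $\lambda + \mu \leq p_i - 2$. In the second case $i > 0$ and $\lambda + \mu \leq q_i - 2$. Let
\[
\theta = \tfrac12\big(l + m + (e+1)n\big),
\]
and take $i$ to be the largest index in $\{1, \ldots, e\}$ with $q_i \leq \theta$, or $i = 0$ if there is none. If $i < e$, then $q_i + n > \theta$, and so $p_i = 2\theta - n - q_i < \theta$. In both cases, therefore, a monomial outside $J_i$ has degree at most $\theta - 2$, which is less than $d$.
\end{proof}

Now let $T$ be any ring of the form (\ref{eq:T}). Give variables $z_0, \ldots, z_3$ weight $-1$, and consider the Segre product
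\[
R = T[z_0, \ldots, z_3]_0.
\]
Let $I \subset R$ be the ideal generated by the elements $a_i z_j^{\alpha_i}$, and write $B[z]_{(w)}$ for the free $B$-module of forms of degree $w$ in the $z_j$.

\begin{prop} \label{prop:Segre}
There is an isomorphism of $B$-modules
\[
H^3_I(R) \cong \bigoplus_{w \geq 0} H^3_\fa(T)_w \otimes_B B[z]_{(w)}.
\]
\end{prop}

\begin{proof}
As an $R$-module, $T[z]$ is the direct sum of its weight spaces, so $H^3_I(R)$ is the part of weight zero in $H^3_I(T[z])$. The complement of the zero locus of $IT[z]$ is $U \times_B (\A^4_B \smallsetminus 0)$, where $U = \Spec T \smallsetminus V(\fa)$. The structure sheaf of $\A^4_B \smallsetminus 0$ has cohomology only in degrees $0$ and $3$, and this cohomology is free over $B$. The K\"unneth formula gives
\[
H^3_I(T[z]) = H^2(U \times_B (\A^4_B \smallsetminus 0), \O) = H^2(U, \O) \otimes_B B[z].
\]
Since $H^2(U, \O) = H^3_\fa(T)$, taking weight zero gives the result.
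\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:summand}]
Let $B = \k[c_0, \ldots, c_5]$, and let $S = B[x,y]$, with $x$ and $y$ of weight two. Take
\[
(g_1, g_2, g_3) = (x, y, F), \qquad \alpha = (1,1,6), \qquad \beta = (1,1,4),
\]
where $F = \sum c_i x^i y^{5-i}$. After eliminating $x$ and $y$, the ring $T[z]$ is the hypersurface in the theorem, and $R$ and $I$ are as in Proposition~\ref{prop:Segre}. By Lemma~\ref{lem:Fregular}, $R$ is $F$-regular.

By Lemma~\ref{lem:pieces}, the module $H^3_\fa(T)_w$ is the direct sum of the parts of ordinary degree $d$ in the rings $B[x,y]/(x^{n_1}, y^{n_2}, F^{n_3})$, where
\[
2d = w + n_1 + n_2 + 6n_3.
\]
Suppose $w \geq 0$. Proposition~\ref{prop:forms}(1), with $e = 5$, shows that each of these finitely generated $B$-modules has zero fiber at the $\k(t)$-point $\prod_{j=1}^5 (x - t^jy)$. Hence each is torsion. For $w = 0$ and $(n_1,n_2,n_3) = (N,N,1)$ we have $d = N+3$. By Proposition~\ref{prop:forms}(2), the support of $H^3_\fa(T)_0$ therefore contains every geometric point $c \prod_{j=1}^5 (x - \zeta_j y)$ with $c \neq 0$ and with the $\zeta_j$ distinct roots of unity. These points are dense, because $\overline \k$ contains infinitely many roots of unity. Proposition~\ref{prop:Segre} and Lemma~\ref{lem:criterion} now show that $H^3_I(R)$ has infinitely many minimal primes.

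To see that $R$ is Gorenstein, let $W \subset \Spec T[z]$ be the open set where some $z_j$ is nonzero and one of $a_1, b_1, a_2, b_2$ is nonzero. Its complement has codimension four. The set $W$ is the preimage of an open subset $W' \subset \Spec R$, and is a $\Gm$-torsor over $W'$. Since $\dim R = \dim T[z] - 1$, the complement of $W'$ has codimension at least three. The Poincar\'e residue generates the canonical module of $T[z]$ and has weight
\[
(1+1+1+1+6+4) - 4 - 10 = 0.
\]
Contracting it with the vector field of the action gives a generator of the canonical sheaf of $W'$. Thus $\omega_R \cong R$. An $F$-regular ring is Cohen--Macaulay, so $R$ is Gorenstein.
\end{proof}

\section{Cones over smooth varieties} \label{sec:cones}

To prove Theorem~\ref{thm:cone}, we choose the ring (\ref{eq:T}) over a curve, and replace $\Proj T$ by a resolution before taking the Segre product. The resolution must be chosen so that its section rings are still $F$-regular. We build it from a polytope, using the usual description of varieties with a torus action of complexity one \cite{AltmannHausen06, IltenSuess11}. Only facts about toric varieties, as in \cite{CLS11}, are needed in the proofs.

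Choose coprime quadratic forms $g_1, g_2 \in \k[s_1,s_2]$, each with distinct roots. For instance, take $g_1 = s_1s_2$, and take $g_2 = s_1^2 + s_1s_2 + s_2^2$ in characteristic two and $g_2 = s_1^2 - s_2^2$ otherwise. Put
\[
g_3 = (g_1 - tg_2)(g_1 - t^2g_2)(g_1 - t^3g_2).
\]
The discriminant of $g_1 - cg_2$ is a polynomial in $c$ that is nonzero at $c = 0$, and distinct members of the pencil have no common root. So the discriminant $\delta \in \k[t]$ of $g_1g_2g_3$ is nonzero. In this section, $T$ is the ring (\ref{eq:T}) given by
\[
B = \k[t, \delta^{-1}], \qquad S = B[s_1,s_2], \qquad \alpha = (1,1,4), \qquad \beta = (1,1,2),
\]
with $s_1$ and $s_2$ of weight one. Let $Y = \Proj T$, and let $U \subset Y$ be the union of the three affine open sets $D_+(a_i)$.

\begin{lem} \label{lem:H2}
The $B$-module $H^2(U, \O_Y)$ has dense support. For every globally generated coherent sheaf $\mathcal G$ on $Y$, the $B$-module $H^2(U, \mathcal G)$ is torsion.
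\end{lem}

\begin{proof}
We have $H^2(U, \O_Y) = H^3_\fa(T)_0$. By Lemma~\ref{lem:pieces}, this is the sum of the parts of degree $n_1 + n_2 + 4n_3$ in the rings $S/(g_1^{n_1}, g_2^{n_2}, g_3^{n_3})$.

Put $x = g_1$ and $y = g_2$. For any extension $K$ of $\k$, the ring $K[s_1,s_2]$ is free over $K[x,y]$, with a basis of degrees $0,1,1,2$. So extending scalars takes a graded quotient of $K[x,y]$ with top degree $d$ in $x$ and $y$ to a quotient with top degree $2d+2$ in $s_1$ and $s_2$. We apply Proposition~\ref{prop:forms} with $e = 3$. Over $\k(t)$, the top degree of $S/(g_1^{n_1}, g_2^{n_2}, g_3^{n_3})$ is at most $n_1 + n_2 + 4n_3 - 2$, so $H^2(U, \O_Y)$ is torsion. If $t$ is specialized to a root of unity of order $N \geq 3$, then $\prod_{j=1}^3 (x - t^jy)$ divides $x^N - y^N$. The quotient for $(n_1,n_2,n_3) = (N,N,1)$ is then nonzero in degree $2(N+1) + 2 = 2N + 4$, which is the required degree. Hence the support is infinite, and so dense.

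Since $U$ is separated and is covered by three affine open sets, $H^2(U,-)$ is right exact on quasicoherent sheaves. So $H^2(U, \mathcal G)$ is a quotient of a direct sum of copies of $H^2(U, \O_Y)$.
\end{proof}

Consider the lattice polytope
\[
\Box = \{ \chi \in \R^3 : |\chi| \leq 4 \} = \operatorname{conv}(\pm 4e_1,\ \pm 4e_2,\ e_3,\ -2e_3).
\]
For a polytope $Q \subset \R^3$ and $i = 1,2,3$, define the unbounded polyhedron
\[
Q_i = \{ (\chi, h) \in Q \times \R : h \geq \chi_i^- \}.
\]
Its vertices are the points $(\chi, \chi_i^-)$, where $\chi$ is a vertex of $Q \cap \{\chi_i \geq 0\}$ or of $Q \cap \{\chi_i \leq 0\}$. In particular, each $\Box_i$ has integral vertices. We use inner normal fans.

\begin{lem} \label{lem:polytope}
There is a three-dimensional lattice polytope $P$ such that, for each $i$, the polyhedron $P_i$ has integral vertices, and its normal fan is smooth and refines that of $\Box_i$.
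\end{lem}

\begin{proof}
Let $\Sigma$ be a smooth projective fan refining both the normal fan of $\Box$ and the fan of coordinate orthants. Let $P$ be the Minkowski sum of a lattice polytope with normal fan $\Sigma$ and a large lattice cube $[-r,r]^3$. Its normal fan is $\Sigma$. Write $\xi_1, \xi_2, \xi_3$ for the coordinates on the space containing $\Sigma$. Because $r$ is large, the vertex of $P$ corresponding to a maximal cone $\sigma$ has $\chi_i > 0$ if $\sigma \subset \{\xi_i \leq 0\}$, and $\chi_i < 0$ if $\sigma \subset \{\xi_i \geq 0\}$. An edge that crosses the plane $\chi_i = 0$ therefore corresponds to a two-dimensional cone $\tau \subset \{\xi_i = 0\}$. Such an edge is parallel to $e_i$, so it crosses the plane at a lattice point. Thus $P_i$ has integral vertices.

Let $\epsilon_0$ and $\epsilon_1$ be the linear functions $h$ and $h + \chi_i$. The maximal cones of the normal fan of $P_i$ are
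\[
\begin{array}{ll}
\sigma + \R_{\geq 0}\, \epsilon_0, & \text{for } \sigma \subset \{\xi_i \leq 0\}, \\
\sigma + \R_{\geq 0}\, \epsilon_1, & \text{for } \sigma \subset \{\xi_i \geq 0\}, \\
\tau + \R_{\geq 0}\, \epsilon_0 + \R_{\geq 0}\, \epsilon_1, & \text{for } \tau \subset \{\xi_i = 0\}.
\end{array}
\]
All of them are smooth. For the last kind, this is because the generators of $\tau$ are a basis of the lattice in $\{\xi_i = 0\}$.

Given $\sigma$, let $v$ be the vertex of $\Box$ at which every $\xi \in \sigma$ is minimized. On $\Box_i$, the point $(v, v_i^-)$ minimizes each $\xi \in \sigma$. It also minimizes $\epsilon_0$ if $v_i \geq 0$, and $\epsilon_1$ if $v_i \leq 0$. Now $v$ lies on a coordinate axis, and $\langle \xi, v \rangle < 0$ for every nonzero $\xi \in \sigma$. Hence $v_i \geq 0$ if $\sigma \subset \{\xi_i \leq 0\}$, and $v_i \leq 0$ if $\sigma \subset \{\xi_i \geq 0\}$, while $v_i = 0$ if $\sigma$ has a facet $\tau \subset \{\xi_i = 0\}$. So each cone in the list is contained in a normal cone of $\Box_i$.
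\end{proof}

Write $T_{\chi,w}$ for the part of $T$ of degree $\chi$ and weight $w$.

\begin{prop} \label{prop:resolution}
Let $P$ be as in Lemma~\ref{lem:polytope}. There is a smooth $\k$-variety $X$ of dimension five, projective over $B$, with a morphism $\pi \colon X \to Y$ over $B$ such that $R\pi_* \O_X = \O_Y$. For each sufficiently large integer $w$, there is an ample line bundle $L$ on $X$ with section ring
\[
\bigoplus_{m \geq 0} H^0(X, L^m) = \bigoplus_{m \geq 0} \ \bigoplus_{\chi \in mP \cap \Z^3} T_{\chi, mw}.
\]
\end{prop}

\begin{proof}
Let $C = \Proj S = \P^1_B$. The graded $S$-algebra $T$ defines a sheaf of algebras $\bigoplus_\chi \cT_\chi$ on $C$, with $\cT_\chi \cong \O_C(-|\chi|)$. For $Q = P$ or $Q = \Box$, set
\[
X(Q) = \Proj_C \Big( \bigoplus_{m \geq 0} \ \bigoplus_{\chi \in mQ \cap \Z^3} \cT_\chi \Big).
\]

We describe this scheme locally on $C$. The zero schemes of $g_1$, $g_2$, and $g_3$ in $C$ are disjoint and \'etale over $B$. So $C$ is covered by open sets $V$ on which one of $s_1, s_2$ is invertible and two of the three forms are invertible. Let $g_i$ be the remaining form. After dehomogenizing, it defines a flat morphism $V \to \A^1 = \Spec \k[u]$ that is smooth along the fiber over $0$. Over $V$ we have $\cT_\chi = \O_V\, g_i^{\chi_i^-} a^\chi$, and hence
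\[
X(Q)|_V \cong V \times_{\A^1} X_{Q_i}, \qquad \text{where} \quad X_{Q_i} = \Proj \bigoplus_{m \geq 0} \ \bigoplus_{\chi \in mQ \cap \Z^3} \k[u]\, u^{\chi_i^-} a^\chi .
\]
Here $X_{Q_i}$ is the toric variety of the polyhedron $Q_i$. Since $Q_i$ has integral vertices, $\O_{X(Q)}(1)$ is a line bundle, and it is ample and globally generated relative to $C$. The direct image of its $m$th power is $\bigoplus_{\chi \in mQ \cap \Z^3} \cT_\chi$.

Put $X = X(P)$, with structure map $f \colon X \to C$. This scheme is integral, of dimension five. Over $u \neq 0$ the map $X_{P_i} \to \A^1$ is a product with smooth fiber, and along $u = 0$ the map $X|_V \to X_{P_i}$ is smooth. Since $X_{P_i}$ is smooth, so is $X$. The line bundle $L = \O_X(1) \otimes f^* \O_C(w)$ is ample for large $w$ and has the stated section ring.

By Lemma~\ref{lem:polytope}, there are toric morphisms $X_{P_i} \to X_{\Box_i}$ that are the identity on the torus. Their base changes agree on a dense open set, so they glue to a morphism $X \to X(\Box)$. Let $H$ be the pullback of $\O_{X(\Box)}(1)$, tensored with $f^*\O_C(4)$. A globally generated line bundle on a toric variety whose fan has convex support has no higher cohomology \cite[Theorem~9.2.3]{CLS11}. By flat base change, for $m \geq 0$ we get
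\[
f_* H^m = \bigoplus_{|\chi| \leq 4m} \O_C(4m - |\chi|), \qquad R^j f_* H^m = 0 \quad \text{for } j > 0.
\]
Every summand has nonnegative degree. Hence $H$ is globally generated, $H^0(X, H^m) = T_{4m}$, and $H^j(X, H^m) = 0$ for $j > 0$.

The morphism to the Proj of the section ring of $H$ is thus a map $\pi \colon X \to Y$ with $\pi_* \O_X = \O_Y$, and $H$ is the pullback of an ample line bundle $A$. For large $m$, the sheaf $R^j \pi_* \O_X \otimes A^m$ is globally generated, and its space of sections is $H^j(X, H^m)$. So $R^j \pi_* \O_X = 0$ for $j > 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Let $X$, $\pi$, and $L$ be as in Proposition~\ref{prop:resolution}. For all large $m$, the higher direct images $R^j \pi_* L^m$ vanish and $\pi_* L^m$ is globally generated, by Serre vanishing on $X$ and Castelnuovo--Mumford regularity on $Y$. Replace $L$ by a power, and $P$ and $w$ by the corresponding multiples, so that both statements hold for all $m \geq 1$. They also hold for $m = 0$, by the proposition.

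Let $R$ be the section ring of the ample line bundle $L \boxtimes \O(1)$ on $X \times \P^3$. This is a finitely generated domain of dimension nine, with $R_0 = B$. The complement of the smooth curve $V(R_+) = \Spec B$ is a $\Gm$-torsor over $X \times \P^3$, so it is smooth.

To see that $R$ is $F$-regular, we adjoin one variable for each facet of $P$, as in the presentation of Cox rings in \cite{HausenSuess10}. Write
\[
P = \{ \chi : \langle \chi, v_\rho \rangle + d_\rho \geq 0 \text{ for } 1 \leq \rho \leq \nu \},
\]
with $v_\rho$ and $d_\rho$ integral. Grade $T[y_1, \ldots, y_\nu, z_0, \ldots, z_3]$ by $\Z^\nu \times \Z$, setting
\[
\deg T_{\chi,n} = \big( (\langle \chi, v_\rho \rangle)_\rho,\ n \big), \quad \deg y_\rho = (-e_\rho, 0), \quad \deg z_j = \big( (d_\rho)_\rho,\ -w \big).
\]
Consider the product of an element of $T_{\chi,n}$ with a monomial in the $y_\rho$ and a monomial of degree $m$ in the $z_j$. It has degree zero exactly when $n = mw$ and the exponent of each $y_\rho$ is $\langle \chi, v_\rho \rangle + m d_\rho$. These exponents are nonnegative exactly when $\chi \in mP$. So the subring of degree zero is isomorphic to $R$, and Lemma~\ref{lem:Fregular} applies.

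Let $I \subset R_+$ be a homogeneous ideal defining the complement of $\pi^{-1}(U) \times \P^3$. Then $\Spec R \smallsetminus V(I)$ is the restriction of the $\Gm$-torsor to $\pi^{-1}(U) \times \P^3$. Line bundles on $\P^3$ have no cohomology in degrees one and two, so
\begin{align*}
H^3_I(R) &= \bigoplus_{m \in \Z} H^2\big( \pi^{-1}(U) \times \P^3,\ L^m \boxtimes \O(m) \big) \\
&= \bigoplus_{m \geq 0} H^2(U, \pi_* L^m) \otimes_\k H^0(\P^3, \O(m)).
\end{align*}
By Lemma~\ref{lem:H2}, every summand is torsion over $B$, and the summand for $m = 0$ has dense support. Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\section{Cohomology in degree two} \label{sec:degreetwo}

The modules $H^0_I(R)$ and $H^1_I(R)$ have finitely many associated primes for every Noetherian ring $R$. We check here that the same holds for $H^2_I(R)$ when $R$ is of klt type, so the cohomological degree in Theorems~\ref{thm:cone} and \ref{thm:summand} is optimal in characteristic zero. See \cite{DaoQuy20} for a related criterion.

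\begin{prop} \label{prop:degreetwo}
Let $R$ be a normal Noetherian domain such that the algebra $\bigoplus_{m \geq 0} R(mD)$ is finitely generated for every effective Weil divisor $D$. Then $H^2_I(R)$ has finitely many associated primes for every ideal $I$.
\end{prop}

\noindent The hypothesis holds for rings of klt type in characteristic zero, as a consequence of \cite{BCHM10}; see \cite{Kollar10}.

\begin{proof}
We may assume $I \neq 0$. Let $D$ be the sum of the prime divisors contained in $V(I)$, and let $R' = \bigcup_m R(mD)$. As a quotient of $\bigoplus_m R(mD)$, this ring is finitely generated over $R$. It is the intersection of the rings $R_\fp$, over the primes $\fp$ of height one that do not contain $I$. So $R'$ is normal, and each of its primes of height one contracts to one of these $\fp$. It follows that $IR'$ is either the unit ideal or has grade at least two.

The quotient $R'/R$ is $I$-power torsion, so $H^2_I(R) \cong H^2_{IR'}(R')$. By the bound on the grade, this module has the same associated primes in $R'$ as the finitely generated module $\Ext^2_{R'}(R'/IR', R')$. Its associated primes in $R$ are the contractions of these.
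\end{proof}

\section{Two variations} \label{sec:variations}

The computation of Section~\ref{sec:Segre} allows some freedom in the second factor of the Segre product and in the base ring. We use the first to prove Theorem~\ref{thm:UFD} and the second to give an example over the integers.

\subsection{Factorial rings}
We take the Segre product of a factorial ring with itself, which has class group $\Z$. We then remove the class group by an \'etale twist that exchanges the two factors.

\begin{proof}[Proof of Theorem~\ref{thm:UFD}]
Let $B = \k[c_0, \ldots, c_5]$ and $T$ be as in the proof of Theorem~\ref{thm:summand}. Note that $T$ is free over $B$. Grade $T \otimes_B T$ by the difference of the weights in the two factors, and let
\[
E = (T \otimes_B T)_0 = \bigoplus_{w \geq 0} T_w \otimes_B T_w.
\]
Let $J \subset E$ be generated by the elements $a_i^{\gamma} \otimes y^{\alpha_i}$, where $y$ runs over the six variables $a_j, b_j$, and $\gamma$ is the weight of $y$. The complement of the zero locus of $J$ in $\Spec (T \otimes_B T)$ is the product over $B$ of $\Spec T \smallsetminus V(\fa)$ and $\Spec T \smallsetminus V(T_+)$. The ring $T$ is Cohen--Macaulay and $T_+$ has height five. So the structure sheaf of the second factor has sections $T$ and no cohomology in degrees $1$, $2$, and $3$. By flat base change over the three affine charts of the first factor, we obtain, as in Proposition~\ref{prop:Segre},
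\[
H^3_J(E) \cong \bigoplus_{w \geq 0} H^3_\fa(T)_w \otimes_B T_w.
\]
This $B$-module is torsion and has dense support.

Let $B' = B[s, (2s-1)^{-1}]$, with the involution $\iota(s) = 1-s$. Put $h = s^2 - s$ and $B_0 = B[h, (1+4h)^{-1}]$. In every characteristic, $B'$ is an \'etale Galois extension of $B_0$, with basis $1, s$. Extend $\iota$ to $R' = E \otimes_B B'$ by exchanging the two factors of $E$, and let $R$ be the ring of invariants. By Galois descent, $R$ is finitely generated and $R' = R \otimes_{B_0} B' = R \oplus Rs$. Lemma~\ref{lem:Fregular} shows that $R'$ is $F$-regular. Hence so is $R$, which is both a direct summand of $R'$ and the ring of invariants of a finite group.

We show next that $R$ is factorial. The polynomial $\sum c_i (a_1b_1)^i (a_2b_2)^{5-i}$ is irreducible, so $a_3 \otimes 1$ and $1 \otimes a_3$ are prime elements of $T \otimes_B T \otimes_B B'$. Inverting them gives a localization of a polynomial ring. By Nagata's criterion, $T \otimes_B T \otimes_B B'$ is factorial. Its units, like those of $R'$, are the units of $B'$, because it is a domain graded by total weight.

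Consider the open set of its spectrum where some variable of weight one in each factor is nonzero. The complement has codimension four, and the open set is a $\Gm$-torsor over the complement of a set of codimension at least three in $\Spec R'$. It follows that $\Cl(R')$ is the character group $\Z$ of $\Gm$. The involution $\iota$ reverses the grading, so it acts on $\Cl(R')$ by $-1$. Every class in $\Cl(R)$ pulls back to an invariant class, and hence to zero. By descent, $\Cl(R)$ therefore embeds in
\[
H^1(\langle \iota \rangle, R'^{\,*}) = H^1(\langle \iota \rangle, B'^{\,*}) \subset \Pic(B_0) = 0.
\]

Finally, the extension $B_0 \subset B'$ splits over $h = 0$, so $R/hR \cong R'/sR' = E$. Let $I \subset R$ be the preimage of $J$. The zero locus of $IR'$ is the disjoint union of $V(s,J)$ and its image under $\iota$. Moreover,
\[
H^4_{(s,J)}(R') \cong H^3_J(E) \otimes_B H^1_{(s)}(B'),
\]
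and $H^1_{(s)}(B')$ is a nonzero free $B$-module. So, as a $B$-module, $H^4_I(R)^{\oplus 2} \cong H^4_{IR'}(R')$ is a nonempty direct sum of copies of $H^3_J(E)$. Thus $H^4_I(R)$ is torsion over $B$ with dense support, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsection{An example over the integers}
Every nonzero element of a finite field is a root of unity, so the special parameters can be replaced by prime numbers.

\begin{prop}
There is a finitely generated flat $\Z$-algebra $R$ whose fibers are all $F$-regular, and an ideal $I \subset R$, such that $H^3_I(R)$ is a torsion abelian group with a minimal prime lying over every prime number $p \geq 11$.
\end{prop}

\begin{proof}
Follow the proof of Theorem~\ref{thm:summand}, with $B = \Z$ and $F = \prod_{j=1}^5 (x - 2^j y)$. The ring $R$ is a direct summand of the free $\Z$-module $T[z]$, and its fibers are $F$-regular by Lemma~\ref{lem:Fregular}. Apply Proposition~\ref{prop:forms}(1) to the $2$-adic valuation of $\Q$. Together with Lemma~\ref{lem:pieces} and Proposition~\ref{prop:Segre}, it shows that $H^3_I(R)$ is a torsion group.

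If $p \geq 11$, then $2$ has order $N \geq 5$ modulo $p$, so $F$ divides $x^N - y^N$ modulo $p$. By Proposition~\ref{prop:forms}(2), the $p$-primary part of $H^3_I(R)$ is nonzero. Any minimal prime of this direct summand is a minimal prime of $H^3_I(R)$ lying over $p$.
\end{proof}

\end{document}
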